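\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Linear statistics of random permutation matrices]{On the limit laws of linear statistics of random permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a linear statistic of an Ewens permutation matrix of size $N$ to have a limit law, with no assumption on the test function, the centering or the normalization. Gaussian fluctuations have a gap: either their size is slowly varying and the Lindeberg--Feller conditions hold, or it is at least $N^{1/2-o(1)}$. Every exponent in $[1/2,1)$ occurs. Two sharp H\"older thresholds emerge. Above $1/2$ the statistic converges without normalization, and above $1/4$ the Lindeberg--Feller conditions are necessary for a Gaussian limit.
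\end{abstract}

\section{Introduction}

This paper is concerned with the limit laws of linear statistics of the eigenvalues of a random permutation matrix. Wieand \cite{Wi} proved a central limit theorem for the number of eigenvalues in an arc. Ben Arous and Dang \cite{BD} treated general test functions under the Ewens distribution and found two regimes. Smooth functions, for instance those in $H^s$ with $s>1$, have a non-Gaussian infinitely divisible limit. Functions of bounded variation whose variance diverges have a Gaussian limit. Extensions to other weights and to wreath products are in \cite{HNNZ}. These results give sufficient conditions. Our aim is to find the exact ones.

Let us fix the notation. The permutation $\sigma$ of $N$ points is drawn with probability proportional to $\theta^{K(\sigma)}$, where $\theta>0$ and $K(\sigma)$ is its number of cycles. It has $\alpha_j$ cycles of length $j$, and its matrix has eigenvalues $e^{2i\pi\varphi_1},\dots,e^{2i\pi\varphi_N}$. For a real function $f$ of period $1$, put $I_{\sigma,N}(f)=\sum_k f(\varphi_k)$ and
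\[
R_j(f)=\frac1j\sum_{k=0}^{j-1}f\Big(\frac kj\Big)-\int_0^1f,\qquad u_j=u_j(f)=jR_j(f),\qquad \eta_N^2=\theta\sum_{j\le N}\frac{u_j^2}{j}.
\]
If $f$ is not integrable, read $\int_0^1f$ as $0$. A cycle of length $j$ contributes the $j$-th roots of unity to the spectrum, so
\begin{equation}\label{basic}
X_N:=I_{\sigma,N}(f)-N\int_0^1f=\sum_{j\le N}u_j\alpha_j .
\end{equation}
Since $\sum j\alpha_j=N$, replacing $u_j$ by $u_j-\lambda j$ only shifts $X_N$. Throughout, $W_1,W_2,\dots$ are independent Poisson variables with means $\theta/j$, and $\gamma$ has density $x^{\theta-1}e^{-x}/\Gamma(\theta)$ on $(0,\infty)$. A positive sequence $B_N$ is regularly varying of index $\rho$ if $B_{\lceil xN\rceil}/B_N\to x^\rho$ for all $x>0$, and slowly varying if this holds with $\rho=0$.

By \eqref{basic}, $X_N$ is an additive function of the cycle counts, and every additive function arises from some $f$. Much is known in that language.
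\begin{itemize}
\item Without normalization, convergence is decided by a three series theorem \cite[Theorem 8.25]{ABT}.
\item For $\theta=1$ and a slowly varying normalization, Manstavi\v cius \cite{M11} found necessary and sufficient conditions. Regularly varying normalizations are considered in \cite{M96,BMZ}.
\item Lindeberg's condition implies the central limit theorem and is necessary for its functional version \cite{M96,BM99}. It is not necessary for the one-dimensional version \cite{BM99,Za}, by a counterexample modelled on one of Timofeev in number theory. See \cite{El,Ti} for the corresponding questions about integers.
\end{itemize}
Bak\v sajeva and Manstavi\v cius \cite[Section 1]{BM} record as open the problem of finding necessary and sufficient conditions when nothing is assumed about the normalization. Theorem~\ref{general} below gives such conditions for every $\theta$. In this introduction we state the more concrete results, beginning with the smooth regime.

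\begin{theorem}\label{smooth}
Let $\theta>0$.
\begin{enumerate}
\item Let $f$ be continuous and in $H^s$ for some $s>1/2$, for instance $f\in C^\alpha$ with $\alpha>1/2$. Then $\sum|R_j|$ and $\sum jR_j^2$ are finite, and $X_N$ converges in distribution to $\sum_{j\ge1}u_jW_j$.
\item There is a continuous function in $H^{1/2}$, and also a function in $C^{1/2}$, for which $\eta_N\to\infty$ and $X_N/\eta_N$, suitably centered, converges to $\mathcal N(0,1)$.
\end{enumerate}
\end{theorem}

Up to a shift, the limit in (1) is the law $\mu_{f,\theta}$ of \cite[Theorem 1.1]{BD}. So the exponent $1$ of \cite[Corollary 1.4]{BD} can be lowered to $1/2$ and no further, as far as convergence in distribution is concerned.

We turn to the Gaussian regime. Given $B_N>0$, consider the property
\begin{equation}\tag{G}\label{G}
\frac{X_N-A_N}{B_N}\Rightarrow\mathcal N(0,1)\quad\text{for some constants }A_N .
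\end{equation}
We compare it with the Lindeberg--Feller conditions, which ask for a $\lambda\in\R$ such that, for every $\eps>0$,
\begin{equation}\tag{F}\label{F}
\sum_{\substack{j\le N\\|u_j-\lambda j|>\eps B_N}}\frac1j\to0,\qquad
\frac{\theta}{B_N^2}\sum_{\substack{j\le N\\|u_j-\lambda j|\le B_N}}\frac{(u_j-\lambda j)^2}{j}\to1 .
\end{equation}

\begin{theorem}\label{gauss}
Let $\theta>0$, and let $f$ and $B_N>0$ be arbitrary.
\begin{enumerate}
\item If \eqref{G} holds, then either $B_N$ is slowly varying, or $B_N\ge N^{1/2-o(1)}$.
\item If $\liminf \log B_N/\log N<1/2$, then \eqref{G} is equivalent to \eqref{F}.
\item For every regularly varying $B_N$ of index $\rho\in[1/2,1)$, there is a continuous function for which \eqref{G} holds and \eqref{F} fails.
\end{enumerate}
\end{theorem}

Thus, for $0<\rho<1$, Gaussian fluctuations of order $N^\rho$ exist if and only if $\rho\ge1/2$. Here is the reason for the gap. If the size of the permutation is randomized to about $\gamma N$, the cycle counts become independent and the statistic becomes infinitely divisible. Fluctuations of order $N^\rho$ with a Gaussian limit $Z$ would then make $\gamma^\rho Z$ infinitely divisible. For $0<\rho<1/2$ its tails are too light for this. For $\rho\ge1/2$ the obstruction disappears, and the few longest cycles can produce a Gaussian law by themselves.

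The Gaussian theorems of \cite{BD} use a normalization equivalent to $\eta_N$. The most general one, \cite[Theorem 2.4]{BD}, assumes $\max_{j\le N}|u_j|=o(\eta_N)$. This is stronger than Lindeberg's condition
\begin{equation}\tag{L}\label{L}
\frac1{\eta_N^2}\sum_{j\le N,\ |u_j|>\eps\eta_N}\frac{u_j^2}{j}\to0\qquad\text{for every }\eps>0 .
\end{equation}

\begin{theorem}\label{lind}
Let $f$ be any function whose $u_j$ do not all vanish, and take $B_N=\eta_N$.
\begin{enumerate}
\item If $\theta>1$, then \eqref{G} is equivalent to \eqref{L}.
\item If $\theta\le1$, the equivalence holds when $\liminf\log\eta_N/\log N<1/2$. It fails for some continuous function with $\eta_N\sim\sqrt N$.
\end{enumerate}
\end{theorem}

The growth condition in Theorem~\ref{gauss} can be traded for smoothness, again with an exact threshold.

\begin{corollary}\label{holder}
Let $\theta>0$. If $f\in C^\alpha$ with $\alpha>1/4$, then for every sequence $B_N$, \eqref{G} is equivalent to \eqref{F} with $\lambda=0$. For some $f\in C^{1/4}$ and some $B_N$, \eqref{G} holds and \eqref{F} fails.
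\end{corollary}

The paper proceeds as follows. Section 2 states the general criterion and two cases in which it simplifies. Section 3 contains the estimates on the trapezoidal errors $R_j$, and Section 4 those on the cycle counts. The theorems of Section 2 are proved in Section 5, and Theorems~\ref{gauss} and~\ref{lind} in Section 6. The short Section 7 deduces Theorem~\ref{smooth} and Corollary~\ref{holder}. We write $x\ll y$ for $x=O(y)$, and use the standard bounds on regularly varying sequences \cite[Sections 1.2 and 1.5]{BGT} without comment.

\section{Poissonization and convergence of linear statistics}

\subsection{The general criterion}
Let $A_N$, $B_N>0$ and $\lambda_N$ be real sequences. Put
\[
Z_N=\frac{X_N-A_N}{B_N},\qquad v_{Nj}=\frac{u_j-\lambda_Nj}{B_N},\qquad \kappa_N=\frac{A_N-\lambda_NN}{B_N}.
\]
For $x>0$ and $n=\lceil xN\rceil$, put
\[
a_N(x)=\frac{A_n-A_N-\lambda_N(n-N)}{B_N},\qquad b_N(x)=\frac{B_n}{B_N}.
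\]
For a permutation of $n$ points we then have
\begin{equation}\label{rescale}
\sum_{j\le n}v_{Nj}\alpha_j-\kappa_N=a_N(x)+b_N(x)Z_n .
\end{equation}

\begin{theorem}\label{general}
Let $\theta>0$, $f$, $A_N$ and $B_N>0$ be arbitrary, and let $\mu$ be a non-degenerate law. Then $Z_N\Rightarrow\mu$ if and only if, for some sequence $\lambda_N$:
\begin{enumerate}
\item[(a)] $\sum_{j\le N}\min(1,v_{Nj}^2)/j=O(1)$;
\item[(b)] $a_N(x_N)\to0$ and $b_N(x_N)\to1$ whenever $x_N\to1$;
\item[(c)] for all real $\omega$ and $t$,
\[
\exp\Big(\theta\sum_{j\ge1}\frac{e^{-j/N}}{j}\big(e^{i\omega j/N+itv_{Nj}}-1\big)-it\kappa_N\Big)-\E\Big[e^{i\omega\gamma+ita_N(\gamma)}\widehat\mu\big(tb_N(\gamma)\big)\Big]\to0 .
\]
\end{enumerate}
If $Z_N\Rightarrow\mu$, every $\lambda_N$ satisfying {\rm(a)} also satisfies {\rm(b)} and {\rm(c)}. The conditions remain sufficient when $\mu$ is degenerate.
\end{theorem}

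The first term in (c) is the characteristic function of the vector $(M_N/N,Y_N)$, where
\[
M_N=\sum_{j\ge1}jW^N_j,\qquad Y_N=\sum_{j\ge1}v_{Nj}W_j^N-\kappa_N,
\]
and the $W_j^N$ are independent Poisson variables with means $\theta e^{-j/N}/j$. The theorem therefore reduces the problem to sums of independent variables.

\subsection{The case of slowly varying normalizations}
Here the long cycles play no role. For $\theta=1$, see \cite{M11}.

\begin{theorem}\label{slow}
Let $B_N$ be slowly varying and $\mu$ non-degenerate. Then $Z_N\Rightarrow\mu$ if and only if, for some $\lambda\in\R$,
\begin{equation}\label{model}
\frac1{B_N}\Big(\lambda N+\sum_{j\le N}(u_j-\lambda j)W_j-A_N\Big)\Rightarrow\mu .
\end{equation}
\end{theorem}

\subsection{The case of regularly varying normalizations}
Here only the long cycles matter, as in \cite{M96,BMZ} and \cite{El}. Let $(V_i)$ have the Poisson--Dirichlet law of parameter $\theta$. Given $\rho>0$ and a law $\nu$ with a first moment, let $S_\nu=\sum_iV_i^\rho\xi_i$, where the $\xi_i$ are independent with law $\nu$ and independent of $(V_i)$. If $\gamma$ is independent of all these, the points $\gamma V_i$ form a Poisson process of intensity $\theta e^{-y}dy/y$ \cite[Chapter 9]{Ki}. Hence
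\begin{equation}\label{PD}
\E\, e^{i\omega\gamma+it\gamma^\rho S_\nu}=\exp\Big(\theta\int_0^\infty\big(e^{i\omega y}\widehat\nu(ty^\rho)-1\big)e^{-y}\frac{dy}y\Big).
\end{equation}

\begin{theorem}\label{regular}
Let $B_N$ be regularly varying of index $\rho>0$, and assume $\sum_{j\le N}|u_j|/B_j=O(N)$. Then $X_N/B_N$ converges in distribution if and only if $\nu_N=\frac1N\sum_{j\le N}\delta_{u_j/B_j}$ converges weakly to some law $\nu$. The limit is then $S_\nu$.
\end{theorem}

\begin{remark}
When $B_N\ge N^{1/2-o(1)}$, Theorem~\ref{general} still decides whether the limit is Gaussian. We do not, however, give a list of all the pairs $(A_N,B_N)$ that can occur in that range.
\end{remark}

\section{Estimates on the trapezoidal rule}

In this section $\tau$ is the divisor function, $\varphi$ is Euler's function and $\mathfrak m$ is the M\"obius function.

\subsection{Mean square bounds}

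\begin{lemma}\label{upper}
\begin{enumerate}
\item[(i)] If $f$ is continuous and in $H^s$, and $1/2<r<s$, then $\sum_jj^{2r}R_j(f)^2<\infty$.
\item[(ii)] If $f\in C^\alpha$ with $0<\alpha\le1/2$, then $\eta_N\ll N^{1-2\alpha+\eps}$ for every $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Fourier series converges absolutely, so $R_j=\sum_{n\ne0}\widehat f(jn)$. By Cauchy--Schwarz, $j^{2r}R_j^2\ll\sum_{n\neq0}|jn|^{2r}|\widehat f(jn)|^2$. The sum over $j$ is $O(\sum_{k\ne0}\tau(|k|)|k|^{2r}|\widehat f(k)|^2)$, which is finite because $\tau(k)\ll k^\eps$.

(ii) Let $J\le j<2J$, and let $P$ be the Fej\'er mean of $f$ of degree $J^2$. Then $\|f-P\|_\infty\ll J^{-2\alpha}$, so $R_j(f)=R_j(P)+O(J^{-2\alpha})$. By Cauchy--Schwarz,
\[
R_j(P)^2\ll\frac{\log 2J}{J}\sum_{0<|jn|\le J^2}|jn|\,|\widehat f(jn)|^2 .
\]
Since $f\in H^s$ for all $s<\alpha$, we have $\sum_{0<|k|\le J^2}\tau(|k|)|k||\widehat f(k)|^2\ll J^{2-4\alpha+\eps}$. Hence $\sum_{J\le j<2J}jR_j(f)^2\ll J^{2-4\alpha+2\eps}$. Now sum over dyadic $J$.
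\end{proof}

\subsection{Functions with prescribed errors}
Let $\Lambda(x)=\exp(\log x/\sqrt{\log\log x})$ for $x\ge16$, and $\Lambda(x)=\Lambda(16)$ for $x<16$. This function is nondecreasing and slowly varying, and $\Lambda(\sqrt x)\ge\Lambda(x)^{1/2}$ for large $x$. By the bound $\log\tau(d)\ll\log d/\log\log d$, each of $\tau(d)$, $\log d$ and $d/\varphi(d)$ is at most $\Lambda(x)^{o(1)}$ for $d\le x$.

\begin{lemma}\label{realize}
Let $B_N$ be regularly varying of index $\rho\in(0,1)$, and let $w_j=O(B_j\log 2j)$. There is a continuous $f$ with $u_j(f)=w_j+o(B_j)$. If $B_N=N^\rho\Lambda(N)^{-2}$, one can take $f\in C^{(1-\rho)/2}$.
\end{lemma}

\begin{proof}
Fix a Lipschitz function $\beta$ supported in $[-1,1]$, with $\beta(0)=1$ and $\int\beta=0$. Put $K_d=8d^2\Lambda(d)$ and
\[
P_d(x)=\sum_{a\in\Z,\ (a,d)=1}\beta\big(K_d(x-a/d)\big),\qquad y_d=\frac1{\varphi(d)}\sum_{e\mid d}\mathfrak m(d/e)w_e .
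\]
Each $P_d$ has period $1$ and mean zero, and $|y_d|\le \Lambda(d)^{o(1)}B_d/d$. We take $f=\sum_dy_dP_d$.

Consider the block $D\le d<2D$. Its fractions are at least $1/(4D^2)$ apart, so its bumps do not overlap. The block is thus bounded by $\Lambda(D)^{o(1)}B_D/D$, and its Lipschitz constant is at most $O(D^2\Lambda(D))$ times this bound. Summing over dyadic $D$ shows that $f$ is continuous. If $B_N=N^\rho\Lambda(N)^{-2}$ and $\alpha=(1-\rho)/2$, the $C^\alpha$ norm of the block is at most $\Lambda(D)^{\alpha-2+o(1)}$, which is also summable.

It remains to compute $u_j(f)$. Suppose first that $jd\le K_d$. Two distinct fractions $k/j$ and $a/d$ are then at least $1/K_d$ apart, so $u_j(P_d)=\varphi(d)\mathbf 1_{d\mid j}$. For general $d$, M\"obius inversion gives
\[
u_j(P_d)=\sum_{e\mid d}\mathfrak m(d/e)\gcd(j,e)\sum_{k\in\Z}\beta\Big(\frac{kK_d}{\operatorname{lcm}(j,e)}\Big).
\]
The inner sum is bounded by the total variation of $\beta$, because $\int\beta=0$. So $u_j(P_d)\ll\tau(d)\gcd(j,d)$.

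Now $\sum_{d\mid j}y_d\varphi(d)=w_j$. For large $j$, the inequality $K_d<jd$ forces $d\le J:=j\Lambda(j)^{-1/2}$. Using $B_d\ll B_j(d/j)^{\rho/2}$, we get
\[
|u_j(f)-w_j|\le\Lambda(j)^{o(1)}\frac{B_j}{j^{\rho/2}}\sum_{d\le J}\frac{\gcd(j,d)}{d^{1-\rho/2}}\ll\Lambda(j)^{o(1)}B_j\,\tau(j)\Big(\frac Jj\Big)^{\rho/2}=o(B_j).\qedhere
\]
\end{proof}

\section{Bounds on the Feller coupling and on characteristic functions}

Let $h_n=\binom{n+\theta-1}{n}\sim n^{\theta-1}/\Gamma(\theta)$. The numbers $p_n(j)=\theta h_{n-j}/(nh_n)$, $1\le j\le n$, form a probability distribution. For fixed $\delta\in(0,1)$,
\begin{equation}\label{pn}
p_n(j)\sim\frac\theta n\Big(1-\frac jn\Big)^{\theta-1}\ \text{ uniformly for }j\le(1-\delta)n,\qquad\sum_{j>(1-\delta)n}p_n(j)\to\delta^\theta .
\end{equation}

\subsection{The Feller coupling}
The cycle counts of a permutation of $n$ points can be coupled with the $W_j$ so that $\E|\alpha_j-W_j|\le C(\theta)/n+p_n(j)$ for $j\le n$ \cite[Theorem 4.1 and Lemma 4.4]{BD}.

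\begin{lemma}\label{feller}
Let the reals $v_j$ depend on $n$, with $\frac1n\sum_{j\le n}\min(1,|v_j|)\to0$. Under this coupling, $\sum_{j\le n}v_j(\alpha_j-W_j)\to0$ in probability.
\end{lemma}

\begin{proof}
Since $\alpha_j-W_j$ is an integer,
\[
\E\min\Big(1,\Big|\sum v_j(\alpha_j-W_j)\Big|\Big)\le\sum\min(1,|v_j|)\big(C(\theta)/n+p_n(j)\big).
\]
By \eqref{pn}, the upper limit of the right side is at most $\delta^\theta$ for every $\delta$.
\end{proof}

\subsection{Concentration and dependence on the size}
We quote the following inequality from \cite[Lemma 5]{BM}, where it is attributed to \cite{Kar}.

\begin{lemma}\label{conc}
For every $\theta>0$ there is $C(\theta)$ such that, for all reals $v_j$ and $x$ and all $\ell>0$,
\[
\PP\Big(\Big|\sum_{j\le n}v_j\alpha_j-x\Big|<\ell\Big)\le C(\theta)\,\ell\,\Big(\min_{\lambda\in\R}\sum_{j\le n}\frac{\min(\ell^2,(v_j-\lambda j)^2)}{j}\Big)^{-1/2}.
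\]
\end{lemma}

For complex numbers $c_j$ of modulus one, let $\phi_n=\E\prod_jc_j^{\alpha_j}$ for a permutation of $n$ points, and $\phi_0=1$. The Ewens sampling formula gives
\begin{equation}\label{gf}
\Phi(z):=\sum_{n\ge0}h_n\phi_nz^n=\exp\Big(\theta\sum_{j\ge1}\frac{c_jz^j}{j}\Big).
\end{equation}
Differentiating, we obtain
\begin{equation}\label{rec}
\phi_n=\sum_{j\le n}p_n(j)\,c_j\,\phi_{n-j}.
\end{equation}
The proof of the next lemma follows Hal\'asz's method for multiplicative functions; compare \cite{GS,M09}.

\begin{lemma}\label{lip}
Let $(c_j)$ and $m\ge0$ depend on $n$, with $\sum_{j\le n}|c_j-1|^2/j=O(1)$ and $m=o(n)$. Then $\phi_n-\phi_{n-m}\to0$.
\end{lemma}

\begin{proof}
Let $z=e^{-1/n-i\omega}$ with $|\omega|\le\pi$. We have $\sum_j|e^{-j/n}-\mathbf 1_{j\le n}|/j=O(1)$ and $\sum_{j\le n}|1-e^{ij\omega}|^2/j=2\log(1+n|\omega|)+O(1)$. Also $|c_j-e^{ij\omega}|^2\ge\frac12|1-e^{ij\omega}|^2-|c_j-1|^2$. Therefore
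\[
|\Phi(z)|\ll n^\theta\exp\Big(-\frac\theta2\sum_{j\le n}\frac{|c_j-e^{ij\omega}|^2}{j}\Big)\ll n^\theta(1+n|\omega|)^{-\theta/2}.
\]
Since $|1-z^m|\le\min(2,\frac mn(1+n|\omega|))$, it follows that $(1-z^m)\Phi(z)=o(n^\theta)$ uniformly on this circle.

Put $d_k=kh_k\phi_k$. Parseval's identity for $(1-z^m)z\Phi'(z)=\theta(1-z^m)\Phi(z)\sum_jc_jz^j$ gives $\sum_{m\le k\le n}|d_k-d_{k-m}|^2=o(n^{2\theta+1})$. Uniformly for $\delta n\le k\le n$ we have $(k-m)h_{k-m}\sim kh_k\asymp n^\theta$. Hence
\[
\frac1n\sum_{\delta n\le k\le n}|\phi_k-\phi_{k-m}|^2\to0 .
\]
Now subtract \eqref{rec} at $n-m$ from \eqref{rec} at $n$. By \eqref{pn} and the last display, the terms $j\le(1-\delta)n$ contribute $o(1)$. The others contribute at most $2\delta^\theta+o(1)$, and $\delta$ is arbitrary.
\end{proof}

\section{Proof of Theorems \ref{general}, \ref{slow} and \ref{regular}}

\subsection{A compactness result for the normalizations}
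The sum $\sum_{j\le N}\min(1,\Delta^2j^2)/j$ stays bounded if and only if $\Delta=O(1/N)$. Also $\min(1,(x+y)^2)\le2\min(1,x^2)+2\min(1,y^2)$. So condition (a) determines $\lambda_N$ up to $O(B_N/N)$, and is preserved by changes of that size.

\begin{lemma}\label{profile}
Assume {\rm(a)} and {\rm(b)}. Uniformly for large $N$ and $N\le n\le2N$,
\begin{equation}\label{R}
B_n\asymp B_N,\qquad\lambda_n-\lambda_N\ll\frac{B_N}{N},\qquad A_n-A_N-\lambda_N(n-N)\ll B_N .
\end{equation}
Every subsequence has a further subsequence along which $(a_N,b_N)$ converges, locally uniformly on $(0,\infty)$, to a pair $(a,b)$ of continuous functions with $b>0$.
\end{lemma}

We call such a limit a \emph{profile}. It satisfies $a(1)=0$ and $b(1)=1$.

\begin{proof}
By (b), there is $\delta>0$ such that $|a_N|\le1$ and $1/2\le b_N\le2$ on $[1,1+\delta]$ for large $N$. Passing from $N$ to $n$ in $O(1/\delta)$ steps gives the first estimate. Then (a) at $n$ shows that (a) at $N$ holds with $\lambda_n$ in place of $\lambda_N$, which gives the second. The same steps now give the third.

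By \eqref{R}, the functions $a_N$, $\log b_N$ and $N(\lambda_{\lceil xN\rceil}-\lambda_N)/B_N$ are bounded on compact subsets of $(0,\infty)$, uniformly in large $N$. If $n/N$ and $n'/N$ tend to the same $x>0$, then (b) gives $B_{n'}/B_n\to1$ and
\[
a_N(n'/N)-a_N(n/N)=b_N(n/N)\,a_n(n'/n)+\frac{(\lambda_n-\lambda_N)(n'-n)}{B_N}\to0 .
\]
The Arzel\`a--Ascoli argument concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Fix $t$ and take $c_j=e^{itv_{Nj}}$. By \eqref{rescale},
\[
g_N(x):=e^{-it\kappa_N}\phi_{\lceil xN\rceil}=\E\exp\big(ita_N(x)+itb_N(x)Z_{\lceil xN\rceil}\big).
\]
Under (a), Lemma~\ref{lip} shows that
\begin{equation}\label{equi}
g_N(x_N)-g_N(x_N')\to0\quad\text{whenever }x_N,x'_N\to x>0 .
\end{equation}
By \eqref{gf}, $M_N$ is negative binomial, $M_N/N\Rightarrow\gamma$, and given $M_N=n$ the $W^N_j$ are the cycle counts of an Ewens permutation of $n$ points. So the first term in (c) equals
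\begin{equation}\label{poiss}
\E\, e^{i\omega M_N/N+itY_N}=\E\big[e^{i\omega M_N/N}g_N(M_N/N)\big].
\end{equation}

Suppose that $Z_N\Rightarrow\mu$. Choose $\ell\ge1$ with $\PP(|Z_N|<\ell)\ge1/2$ for all $N$. Lemma~\ref{conc} gives a sequence $\lambda_N$ satisfying (a). Take any such sequence. If $x_N\to1$, then \eqref{equi} gives $a_N(x_N)+b_N(x_N)Z_{\lceil x_NN\rceil}\Rightarrow\mu$. Since $\mu$ is non-degenerate, the convergence of types theorem gives (b).

Along a subsequence with profile $(a,b)$, we have $g_N(x)\to e^{ita(x)}\widehat\mu(tb(x))$ locally uniformly. By \eqref{poiss}, along this subsequence
\begin{equation}\label{joint}
(M_N/N,\,Y_N)\Rightarrow\big(\gamma,\ a(\gamma)+b(\gamma)Z\big),
\end{equation}
where $Z$ has law $\mu$ and is independent of $\gamma$. The two terms in (c) thus have the same limit along it. By Lemma~\ref{profile}, this proves (c).

Conversely, assume (a), (b) and (c). By Lemma~\ref{profile} and \eqref{equi}, every subsequence has a further one with a profile $(a,b)$, along which $g_N$ converges locally uniformly to a bounded continuous function $g$. By \eqref{poiss} and (c),
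\[
\E\Big[e^{i\omega\gamma}\Big(g(\gamma)-e^{ita(\gamma)}\widehat\mu(tb(\gamma))\Big)\Big]=0\qquad\text{for all }\omega .
\]
By Fourier uniqueness and continuity, $g(x)=e^{ita(x)}\widehat\mu(tb(x))$ for all $x>0$. Taking $x=1$ gives $\E e^{itZ_N}\to\widehat\mu(t)$. \qed

\subsection{Proof of Theorem \ref{slow}}
By Lemma~\ref{feller}, it is enough to show that either convergence implies, for a constant sequence $\lambda_N=\lambda$,
\begin{equation}\label{density}
\frac1N\sum_{j\le N}\min(1,|v_{Nj}|)\to0 .
\end{equation}

Assume \eqref{model}, and let $0<x<1$. Compare the moduli of the characteristic functions in \eqref{model} at $N$ and at $\lceil xN\rceil$. Since $B_{\lceil xN\rceil}\sim B_N$, we get $\sum_{\lceil xN\rceil<j\le N}(1-\cos tv_{Nj})/j\to0$ for all small $t$. Integrating in $t$ and letting $x\to0$ gives \eqref{density}.

Assume instead that $Z_N\Rightarrow\mu$. Slow variation gives $\sum_{k\ge0}B_{2^kN}/(2^kN)\ll B_N/N$. By \eqref{R}, $\lambda_N$ converges to some $\lambda$, and $\lambda_N-\lambda\ll B_N/N$. So we may take $\lambda_N=\lambda$. It suffices to prove \eqref{density} along a subsequence with a profile. For this profile $b\equiv1$, and \eqref{R} gives $|a(2x)-a(x)|\le C$ for all $x>0$.

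Fix $x>0$, and let $J$ have law $p_n$ with $n=\lceil xN\rceil$. For small $t$ we have $\widehat\mu(t)\neq0$, and $g_N\to e^{ita}\widehat\mu(t)$ locally uniformly. So \eqref{rec} and \eqref{pn} give
\[
\E\Big[\exp\Big(it\big(v_{NJ}+a(x-J/N)-a(x)\big)\Big);\ J<xN\Big]\to1 .
\]
Hence the variable in the exponent tends to $0$ in probability. By \eqref{pn},
\[
v_{Nj}=a(x)-a(x-j/N)+o(1)\quad\text{for all but $o(N)$ of the }j<xN .
\]
The left side does not involve $x$. By continuity, $a(x)-a(x-y)$ does not depend on $x>y$, so $a$ is affine. As $a(2x)-a(x)$ is bounded, $a$ is constant, and \eqref{density} follows. \qed

\subsection{Proof of Theorem \ref{regular}}
Take $A_N=\lambda_N=0$, so that $a_N=0$ and $b_N(x)\to x^\rho$. A dyadic decomposition gives $\sum_{j\le N}|u_j|/j\ll B_N$. So (a) and (b) hold. The laws $\nu_N$ have bounded first moments, hence are tight.

Suppose that $\nu_N\to\nu$. Then the pairs $(j/N,u_j/B_j)$, with mass $1/N$ each, converge to $dy\otimes\nu$ on bounded intervals of $y$. In the exponent in (c), the terms $j\le\eps N$ and $j>N/\eps$ contribute $O(\eps+\eps^\rho)+o(1)$. So this exponent converges to the one in \eqref{PD}. Thus (c) holds for the law of $S_\nu$.

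Conversely, suppose that $X_N/B_N$ converges. By \eqref{poiss}, so do the infinitely divisible vectors $(M_N/N,Y_N)$. Their L\'evy measures $\theta\sum_jj^{-1}e^{-j/N}\delta_{(j/N,\,u_j/B_N)}$ therefore converge vaguely on $(0,\infty)\times\R$ \cite[Theorem 15.14]{Ka}. Test them against $ye^y\psi(y)\chi(y^{-\rho}z)$, with $\psi\in C_c(0,\infty)$ and $\chi\in C_c(\R)$. This shows that $\frac1N\sum_j\psi(j/N)\chi(u_j/B_j)$ converges. Letting $\psi$ approximate $\mathbf 1_{(0,1]}$, we see that $\int\chi\,d\nu_N$ converges. By tightness, $\nu_N$ converges weakly. \qed

\section{Proof of Theorems \ref{gauss} and \ref{lind}}

\subsection{The Lindeberg--Feller conditions}

\begin{lemma}\label{LF}
Condition \eqref{F} holds if and only if \eqref{G} holds and $B_N$ is slowly varying.
\end{lemma}

\begin{proof}
The variable in \eqref{model} is infinitely divisible, with no Gaussian part and with L\'evy measure $\theta\sum_{j\le N}j^{-1}\delta_{(u_j-\lambda j)/B_N}$. By the convergence criterion for such laws \cite[Theorem 15.14]{Ka}, it tends to $\mathcal N(0,1)$ for some $A_N$ exactly when \eqref{F} holds. Theorem~\ref{slow} now gives the ``if'' part.

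Assume \eqref{F}. Its first condition implies \eqref{density}, so \eqref{G} follows from Lemma~\ref{feller}. For $0<x<1$, the first condition also shows that the terms $j>xN$ contribute $o(1)$ to the second. So $X_{\lceil xN\rceil}$ is asymptotically standard normal under both normalizations $B_{\lceil xN\rceil}$ and $B_N$. By convergence of types, their ratio tends to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{gauss}, parts (1) and (2)}
Assume \eqref{G}, and fix $\rho\in(0,1/2)$.

\begin{lemma}\label{tail}
If a profile satisfies $b(2^k)\le2^{k\rho}$ for all integers $k\ge0$, then $b\equiv1$.
\end{lemma}

\begin{proof}
We work along a subsequence with this profile. By \eqref{R}, $b(x)\ll x^\rho$ for $x\ge1$.

\emph{Step 1: the centering.} Refining the subsequence, we may assume that $\ell_k=\lim N(\lambda_{2^kN}-\lambda_N)/B_N$ exists for each $k$. Applying \eqref{R} at $2^kN$ gives, for $2^k\le x\le2^{k+1}$,
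\[
\ell_{k+1}-\ell_k\ll2^{k(\rho-1)},\qquad a(x)-a(2^k)-\ell_k(x-2^k)\ll2^{k\rho}.
\]
So $\ell_k=\ell+O(2^{k(\rho-1)})$ for some $\ell$, and $a(x)=\ell x+O(x^\rho)$ for $x\ge1$. Replacing $\lambda_N$ by $\lambda_N+\ell B_N/N$ preserves (a) and subtracts $\ell(x-1)$ from $a(x)$. We may thus assume that
\begin{equation}\label{growth}
|a(x)|+b(x)\ll x^\rho\qquad(x\ge1).
\end{equation}

\emph{Step 2: long cycles have small weights.} We claim that, for $0<y<y'$ and $\delta>0$, only $o(N)$ indices $j\in[yN,y'N]$ have $|v_{Nj}|\ge\delta$. Suppose not. Along a further subsequence there are sets $T_N\subset[yN,y'N]$, of size $\gg N$, on which $v_{Nj}\ge\delta$. (The case $v_{Nj}\le-\delta$ is symmetric.)

The variable $Q_N=\sum_{j\in T_N}W_j^N$ is Poisson, with mean bounded away from $0$ and $\infty$. It is independent of $Y'_N=Y_N-\sum_{j\in T_N}v_{Nj}W^N_j$. Since $Y_N$ is tight and $Y_N'=Y_N$ on $\{Q_N=0\}$, there are $H,c>0$ with $\PP(Y'_N\ge-H)\ge c$ for large $N$. On the event $\{Q_N=k,\ Y_N'\ge-H\}$ we have $M_N/N\ge ky$ and $Y_N\ge k\delta-H$. By \eqref{joint} and the portmanteau theorem for closed sets,
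\[
\PP\big(\gamma\ge ky,\ a(\gamma)+b(\gamma)Z\ge k\delta-H\big)\ge e^{-Ck\log k}\qquad(k\ge2).
\]
For large $k$, \eqref{growth} shows that this event implies $\gamma^\rho(1+|Z|)\gg k$. With $q=2/(1+2\rho)$, it then implies $\gamma\ge k^q$ or $1+|Z|\gg k^{1-q\rho}=k^{q/2}$. Its probability is therefore at most $e^{-c'k^q}$. Since $q>1$, this is a contradiction.

\emph{Step 3.} By Step 2, Lemma~\ref{feller} applies to $(v_{Nj})$ at $n=\lceil xN\rceil$, for every $x>0$. By \eqref{rescale},
\[
\sum_{j\le\lceil xN\rceil}v_{Nj}W_j-\kappa_N\Rightarrow a(x)+b(x)Z .
\]
Step 2 also shows that the sums for two values of $x$ differ by a term tending to $0$ in probability. Hence $b$ is constant.
\end{proof}

We now show that growth, once started, cannot stop. Let $\mathcal E$ be the set of even $N$ with $B_N>2^\rho B_{N/2}$. Consider a subsequence whose profile has a non-constant $b$. By Lemma~\ref{tail}, there is a least $k\ge1$ with $b(2^k)>2^{k\rho}$, and then $b(2^k)>2^\rho b(2^{k-1})$. So all large $N$ in the subsequence satisfy
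\begin{equation}\label{step}
2^kN\in\mathcal E\qquad\text{and}\qquad B_{2^kN}>2^{k\rho}B_N .
\end{equation}

Suppose that $B_N$ is not slowly varying. Then some profile has a non-constant $b$, so $\mathcal E$ is infinite. Every profile taken along $\mathcal E$ has $b(1/2)\le2^{-\rho}$, so its $b$ is non-constant too.

It follows that there is $k_0$ such that every large $N\in\mathcal E$ satisfies \eqref{step} for some $1\le k\le k_0$. Indeed, otherwise we could choose $N_i\to\infty$ in $\mathcal E$ for which no $k\le i$ works, and a profile along $(N_i)$ would give a contradiction.

Iterating \eqref{step}, we obtain an increasing sequence $N_i$ with $N_{i+1}\le2^{k_0}N_i$ and $B_{N_i}\gg N_i^\rho$. By \eqref{R}, $B_N\gg N^\rho$ for all $N$. As $\rho<1/2$ was arbitrary, part (1) is proved. Part (2) follows from part (1) and Lemma~\ref{LF}. \qed

\subsection{Proof of Theorem \ref{gauss}, part (3)}
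We use a theorem of Bondesson \cite{Bo1}, \cite[Chapter 5]{Bo2}: for $q\ge1$, the variable $\gamma^q$ is a generalized gamma convolution. This means that, for some $a_0\ge0$ and some positive measure $U$ on $(0,\infty)$,
\[
\E e^{-w\gamma^q}=\exp\Big(-a_0w-\int\log(1+w/r)\,U(dr)\Big)\qquad(w\ge0).
\]

\begin{lemma}\label{solution}
For $\theta>0$ and $1/2\le\rho<1$, there is a law $\nu$ of finite variance such that $S_\nu$ is standard normal. For $\rho=1/2$ one can take $\nu=\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
The last claim holds because $\sum V_i=1$. In general take $q=2\rho$. As $w\to\infty$, $\E e^{-w\gamma^q}$ is asymptotic to a constant times $w^{-\theta/q}$. Hence $a_0=0$ and $U$ has total mass $\theta/q$. Let $r$ have law $qU/\theta$, and put $T=(2r)^{-1/2}$. Then $\E T^2<\infty$, because $\int U(dr)/r=\E\gamma^q$. Moreover
\[
\log\E e^{-t^2\gamma^{2\rho}/2}=-\frac{\theta}{2\rho}\,\E\log(1+t^2T^2).
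\]
Let $L$ be an independent Mittag-Leffler variable, that is, $L>0$ and $\E L^n=n!/\Gamma(1+\rho n)$. For $|\zeta|<1$,
\[
\int_0^\infty\big(\E e^{\zeta y^\rho L}-1\big)e^{-y}\frac{dy}{y}=\sum_{n\ge1}\frac{\Gamma(\rho n)}{\Gamma(1+\rho n)}\zeta^n=-\frac1\rho\log(1-\zeta).
\]
The outer terms are analytic for $\operatorname{Re}\zeta<1$, so they agree there.

Let $\nu$ be the law of $\pm TL$, with an independent fair sign. Take $\zeta=\pm itT$ and average. With \eqref{PD} at $\omega=0$, this gives $\E e^{it\gamma^\rho S_\nu}=\E e^{-t^2\gamma^{2\rho}/2}$ for all $t$. Setting $t=s^{-\rho}$, we find
\[
\int_0^\infty\Big(\E e^{ix^\rho S_\nu}-e^{-x^{2\rho}/2}\Big)x^{\theta-1}e^{-sx}\,dx=0\qquad(s>0).
\]
By uniqueness of Laplace transforms, $S_\nu$ is standard normal.
\end{proof}

Take independent variables $\xi_j$ with this law $\nu$. Fix a realization whose empirical laws converge to $\nu$ and for which $\sum_{j\le N}|\xi_j|=O(N)$. Apply Lemma~\ref{realize} to $w_j=B_j\xi_j\mathbf 1_{|\xi_j|\le\log j}$. The truncation only affects a set of indices of density zero. So the resulting function satisfies the hypotheses of Theorem~\ref{regular}, with $\nu_N\to\nu$, and $X_N/B_N\Rightarrow\mathcal N(0,1)$. Condition \eqref{F} fails by Lemma~\ref{LF}. \qed

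\subsection{Proof of Theorem \ref{lind}}
For $B_N=\eta_N$, condition \eqref{L} is equivalent to \eqref{F} with $\lambda=0$. So it implies \eqref{G}.

Conversely, assume \eqref{G}. The sequence $\lambda_N=0$ satisfies (a). Suppose that $\eta_N$ is slowly varying. Then \eqref{F} holds for some $\lambda$, by Lemma~\ref{LF}, and this constant satisfies (a) as well. Hence $\lambda\ll\eta_N/N\to0$, so $\lambda=0$ and \eqref{L} holds. It thus remains to prove slow variation. Under the growth condition of part (2), this is Theorem~\ref{gauss}(1).

Let $\theta>1$, take $\lambda_N=0$, and consider any profile. Its function $b$ is nondecreasing. By \eqref{R}, $\eta_{\lfloor xN\rfloor}/\eta_N$ is bounded by a fixed polynomial in $x$. So
\[
\Var Y_N=\frac\theta{\eta_N^2}\sum_j\frac{u_j^2}{j}e^{-j/N}=\int_0^\infty\frac{\eta^2_{\lfloor xN\rfloor}}{\eta_N^2}e^{-x}dx\to\E\, b(\gamma_1)^2<\infty,
\]
where $\gamma_1$ is a standard exponential variable. The variance is lower semicontinuous under weak convergence, so \eqref{joint} gives
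\[
\E\, b(\gamma)^2\le\Var\big(a(\gamma)+b(\gamma)Z\big)\le\E\, b(\gamma_1)^2 .
\]
But $\gamma$ has the law of $\gamma_1+\gamma'$, where $\gamma'$ is an independent gamma variable of shape $\theta-1$. Since $b$ is continuous and nondecreasing, it must be constant. Hence $\eta_N$ is slowly varying.

Finally let $\theta\le1$, and take independent standard normal variables $\xi_j$. Independently for each large $j$, replace $\xi_j$ by $\sqrt{\log j}$ with probability $(1/\theta-1)/\log j$. Almost surely $\xi_j=O(\log 2j)$, the empirical laws tend to $\mathcal N(0,1)$, and $\frac1N\sum_{j\le N}\xi_j^2\to1/\theta$ by Kolmogorov's strong law. Fix such a realization. Lemma~\ref{realize} gives a continuous $f$ with $u_j=\sqrt j\,(\xi_j+o(1))$. Then $\eta_N^2\sim N$, and $X_N/\eta_N\Rightarrow\mathcal N(0,1)$ by Theorem~\ref{regular} and Lemma~\ref{solution}. Condition \eqref{L} fails by Lemma~\ref{LF}. \qed

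\section{The two smoothness thresholds}

\begin{proof}[Proof of Theorem \ref{smooth}]
(1) Both series converge, by Lemma~\ref{upper}(i) and Cauchy--Schwarz. So $\sum u_jW_j$ converges almost surely, and $\frac1N\sum_{j\le N}|u_j|\to0$ by Kronecker's lemma. Lemma~\ref{feller} gives the result.

(2) It suffices to find functions with bounded $u_j$ and $\eta_N\to\infty$, since \eqref{L} then holds. The function
\[
f(x)=\sum_{k\ge2}\frac{\cos2\pi kx}{k(\log k)^{3/2}}
\]
is continuous and in $H^{1/2}$. It has $u_j=\sum_{n\ge1}n^{-1}(\log jn)^{-3/2}\sim2(\log j)^{-1/2}$, as required.

For $K$ a power of $2$, the Rudin--Shapiro signs give a polynomial $f_K(x)=K^{-1}\sum_{K\le k<2K}\pm\cos2\pi kx$ with $\|f_K\|_\infty\ll K^{-1/2}$. Let $K_m=2^{3^m}$ and $f=\sum_mf_{K_m}$. Bernstein's inequality shows that $f\in C^{1/2}$. We have $u_j(f_K)=0$ for $j\ge2K$, and $u_j(f_K)=\pm j/K$ for $K\le j<2K$. In all cases $u_j(f_K)\ll\min(1,jK^{-1/2})$. So $u_j(f)$ is bounded, and $|u_j(f)|\ge1/2$ on $[K_m,2K_m)$ for large $m$. Hence $\eta_N\to\infty$.
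\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
Let $f\in C^\alpha$ with $\alpha>1/4$. By Lemma~\ref{LF}, we only need to derive \eqref{F} with $\lambda=0$ from \eqref{G}.

We first check that $B_N\ll\eta_N$. Suppose that $\eta_N/B_N\to0$ along a subsequence. Since $\frac1N\sum_{j\le N}|u_j|\ll\eta_N$, Lemma~\ref{feller} applies to $v_j=u_j/B_N$. As $\sum_{j\le N} v_jW_j$ has variance $\eta_N^2/B_N^2\to0$, the limit would be degenerate, contradicting \eqref{G}.

Lemma~\ref{upper}(ii) now gives $B_N\ll N^{1/2-\delta}$ for some $\delta>0$, and Theorem~\ref{gauss}(2) gives \eqref{F}. Since $u_j=o(j)$ and $B_N=o(N)$, the first condition in \eqref{F} forces $\lambda=0$.

For the counterexample, carry out the construction of Section 6.3 with $B_N=N^{1/2}\Lambda(N)^{-2}$. By Lemma~\ref{realize}, the function obtained lies in $C^{1/4}$.
\end{proof}

\end{document}
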